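# The club principle with an arbitrarily large splitting number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ostaszewski's $\clubsuit$ is consistent with $\mathfrak s=\operatorname{cov}(\mathcal M)=2^{\aleph_0}$ arbitrarily large. More generally, $\clubsuit$ on the ordinals of countable cofinality below a regular $\kappa$ can hold together with a weak Martin axiom for all filters on $\omega$, at every regular cardinal below the continuum except $\kappa$. The tool is a $\sigma$-centered matrix of forcings whose conditions can commit the generic filter to infinitely many other conditions.

## §1

The standard iterations do not suit $\clubsuit$ with large cardinal characteristics. Countable support stops at $2^{\aleph_0}=\aleph_2$, and finite support adds long sequences of Cohen reals, which destroy $\clubsuit$-sequences. Shelah [Sh] proposed an intermediate support, aiming at weak forms of Martin's axiom with $\clubsuit$ on $\aleph_2$ and $2^{\aleph_0}=\aleph_3$. His iterands come from a narrow definable class, which excludes Mathias forcing. Here we give a construction that can diagonalize ultrafilters, works also for $\clubsuit$ on $\aleph_1$, and puts no bound on the continuum.

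**Main Theorem.** *Assume $V=L$, let $\kappa<\lambda$ be regular uncountable cardinals, and assume that no cardinal $\le\lambda$ is inaccessible. Let $S=\{\delta<\kappa:\operatorname{cf}(\delta)=\aleph_0\}$. Then in some cofinality preserving extension:*

- *(a) $\clubsuit_S$ holds;*
- *(b) $\mathfrak s=\operatorname{cov}(\mathcal M)=2^{\aleph_0}=\lambda$;*
- *(c) every centered family of fewer than $\lambda$ subsets of $\omega$ is the union of an increasing $\kappa$-sequence of families, each having a pseudo-intersection;*
- *(d) $\mathfrak p=\mathfrak b=\kappa$.*

The main case is $\kappa=\aleph_1$. It is known that $\clubsuit$ allows large values of $\operatorname{cov}(\mathcal M)$ (Fuchino, Shelah and Soukup [FSS]), of $\operatorname{cov}(\mathcal N)$ (Brendle [Br]) and of $\operatorname{add}(\mathcal M)$ (Garti and Shelah [GS1]). Garti [Ga] conjectured that $\clubsuit$ implies $\mathfrak s=\aleph_1$. Garti and Shelah [GS2] proved this for the stronger principle superclub, and list the case of $\clubsuit$ as open. Mildenberger [Mi] had announced a model of $\clubsuit+\mathfrak h=\aleph_2$, but the revised version of that paper treats only bounding forcings. By the theorem, $\clubsuit$ imposes no bound at all on $\mathfrak s$.

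Clause (c) gives the weak Martin axiom: for regular $\nu<\lambda$ with $\nu\ne\kappa$, any centered family of size $\nu$ has a subfamily of size $\nu$ with a pseudo-intersection. Some exceptional $\nu$ is unavoidable (see 1.19). By (d) and Bell [Be], the case $(\kappa,\lambda)=(\aleph_2,\aleph_3)$ gives $\mathrm{MA}_{\aleph_1}(\sigma\text{-centered})$ with $\clubsuit_S$ and $2^{\aleph_0}=\aleph_3$; compare the question in [Sh, 1.3(3)].

The idea of combining a chain condition with bounds for selected infinite sets of conditions comes from [Sh], but no result of that paper is used. The matrix arrangement and the extension of ultrafilters in 1.14 adapt the method of Blass and Shelah [BS]; see also [BF]. The argument in 1.3 is familiar from the free subset problem [DP].

In 1.1–1.4 we prepare the ground model. In 1.5–1.11 we define a class of forcings and show that each of them forces $\clubsuit_S$. In 1.12–1.16 we find one that diagonalizes many ultrafilters; the central point is 1.15. The theorem is concluded in 1.17, and 1.18–1.19 concern its limits.

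**Notation.** In forcing, $p\le q$ means that $q$ is stronger. $P\lessdot Q$ means that $P$ is a complete suborder of $Q$. A family of subsets of $\omega$ is *centered* if its finite intersections are infinite. Pseudo-intersections are infinite. The principle $\clubsuit_S$ says that there are cofinal sets $C_\delta\subseteq\delta$, for $\delta\in S$, such that every unbounded subset of $\kappa$ includes $C_\delta$ for stationarily many $\delta$. For a filter $u$, "for $u$-most $\xi$" means "for all $\xi$ in some member of $u$".

**1.1 Context.** $\kappa<\lambda$ are regular and uncountable, and $S=\{\delta<\kappa:\operatorname{cf}(\delta)=\aleph_0\}$.

**1.2 Definition.** A *guide* is a sequence $\langle(e_\delta,I_\delta,u_\delta):\delta\in S\rangle$ such that:

- (a) $e_\delta<\delta$, and $I_\delta\subseteq(e_\delta,\delta)$ is countable and cofinal in $\delta$;
- (b) $u_\delta$ is a proper filter on $I_\delta$ containing $I_\delta\setminus\gamma$ for every $\gamma<\delta$;
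- (c) if $Z\subseteq\kappa$ is unbounded and $F_n:Z\to\mathrm{Ord}$ for $n<\omega$, then for some $\delta\in S$ we have $e_\delta\in Z$, $Z\cap I_\delta\in u_\delta$, and for each $n$,
$$F_n(\xi)\ge F_n(e_\delta)\quad\text{for $u_\delta$-most }\xi .$$

By including characteristic functions among the $F_n$, we can make any of countably many given properties pass from $e_\delta$ to $u_\delta$-most $\xi$.

**1.3 Claim.** Assume that no cardinal $\le\lambda$ is inaccessible in $L$. Then there is a countable family $\mathcal F$ of finitary functions on $\lambda$, containing the projections and closed under composition, with no infinite strictly decreasing sequence of $\mathcal F$-closed subsets of $\lambda$.

*Proof.* Let $\theta=(\lambda^+)^L$, and let $\mathcal F$ consist of the functions $\lambda^n\to\lambda$, $n\ge0$, definable in $L_\theta$ without parameters. The Skolem hull in $L_\theta$ of an $\mathcal F$-closed set $X$ meets $\lambda$ in $X$. So a strictly decreasing sequence of closed sets gives elementary submodels $N_0\supsetneq N_1\supsetneq\cdots$ of $L_\theta$.

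Their transitive collapses are levels of $L$ of nonincreasing height. Hence two consecutive ones collapse to the same $L_\gamma$, and the inclusion induces a nontrivial elementary $j:L_\gamma\to L_\gamma$. Its critical point $\mu$ is an uncountable regular cardinal of $L_\gamma$. It is not a successor cardinal there, since $j$ would fix its predecessor and hence $\mu$. By elementarity $L_\theta$ has an uncountable regular limit cardinal. That cardinal is $\le\lambda$ and inaccessible in $L$, a contradiction. $\square_{1.3}$

**1.4 Claim.** Under the hypotheses of the Main Theorem, add $\lambda$ Cohen subsets of $\kappa$ and then $\lambda$ Cohen reals. In the resulting model cofinalities are preserved, $2^{\aleph_0}=\lambda=\lambda^{<\lambda}$, and there is a guide.

*Proof.* Only the guide needs proof. The model $V_0$ obtained after the first step satisfies $\diamondsuit_S$ and $2^\kappa=\lambda$. Work in $V_0$. Fix distinct sets $b_\beta\subseteq\kappa$ for $\beta<\lambda$, and write $\operatorname{cl}$ for closure under the family $\mathcal F$ of 1.3.

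*Step A.* An *array* consists of an unbounded $Z\subseteq\kappa$ and functions $H_j:Z\to\lambda$ and $F_j:Z\to\mathrm{Ord}$ for $j<\omega$. For $e\in Z$, call $Y\subseteq Z$ *$e$-small* if one of the following countably many *reasons* applies:

- (i)$_j$ $H_j(e)\notin\operatorname{cl}(H_j[Y])$;
- (ii)$_j$ $F_j(\xi)<F_j(e)$ for all $\xi\in Y$;
- (iii)$_j$ $H_j$ is constant on $Y$, and $H_j(e)\notin H_j[Y]$;
- (iv)$_{j,k}$ $H_j=H_k$ on $Y$, and $H_j(e)\ne H_k(e)$.

A reason applies to $Y$ iff it applies to all finite subsets of $Y$.

We claim that for some $e\in Z$, no final segment of $Z$ is a finite union of $e$-small sets. Otherwise choose such a cover for each $e$. Unboundedly many $e$ use the same finite list of reasons. Among them choose $e_0<e_1<\cdots$, each lying in the final segments chosen for the earlier ones. By Ramsey's theorem we may assume that for every $n$ the set $\{e_m:m>n\}$ is $e_n$-small, always for the same reason. Then:

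- reason (i) makes the sets $\operatorname{cl}\{H_j(e_m):m\ge n\}$ strictly decreasing;
- reason (ii) gives a decreasing sequence of ordinals;
- reason (iii) gives both $H_j(e_1)=H_j(e_2)$ and its negation;
- reason (iv) gives both $H_j(e_1)=H_k(e_1)$ and its negation.

Each is impossible, so the claim holds.

Say that $(e,I,v)$ *fits* the array at $\delta$ if $e\in Z\cap\delta$, the set $I\subseteq Z\cap(e,\delta)$ is countable and cofinal in $\delta$, and $v$ is an ultrafilter on $I$ containing all final segments of $I$ and no $e$-small set.

Take $e$ as in the claim, and let $\gamma\in(e,\kappa)$. By compactness, for each finite list of reasons some finite subset of $Z\setminus\gamma$ has no cover according to that list. So some countable $J_\gamma\subseteq Z\setminus\gamma$ is not a finite union of $e$-small sets. Suppose $\delta\in S$ is above $e$ and closed under $\gamma\mapsto\sup J_\gamma$. Take $\gamma_n>e$ increasing to $\delta$ and put $I=\bigcup_nJ_{\gamma_n}$. No final segment of $I$ is a finite union of $e$-small sets, so a suitable $v$ exists. Thus some triple fits the array at every $\delta\in S$ in a club.

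*Step B.* The *diagram* of an array is the set of true statements of the forms
$$\xi\in Z,\qquad H_j(\xi)=f(H_j(\xi_1),\dots,H_j(\xi_n)),\qquad H_j(\xi)=H_k(\xi'),$$
$$F_j(\xi)<F_j(\xi'),\qquad \zeta\in b_{H_j(\xi)},$$
where $f\in\mathcal F$ and the ordinal parameters are below $\kappa$. Use $\diamondsuit_S$ to guess, at $\delta$, the part of a diagram with parameters below $\delta$. Call an array a *$\delta$-array* if the guess at $\delta$ is correct for it and, for all $\xi\in Z\cap\delta$ and all $j,k$,
$$H_j(\xi)\ne H_k(\xi)\ \Longrightarrow\ b_{H_j(\xi)}\cap\delta\ne b_{H_k(\xi)}\cap\delta .$$
For a given array this implication holds on a club of $\delta$.

The same triples fit all $\delta$-arrays at $\delta$. If there is a $\delta$-array with a fitting triple, call $\delta$ *active* and choose such a triple $(e_\delta,I_\delta,v_\delta)$. By Step A, every array is a $\delta$-array for some active $\delta$.

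For active $\delta$, let $\mathcal H_\delta$ consist of the functions $H_j$ of all $\delta$-arrays and the constant functions into $\lambda$. We show:

$(*)$ If $H,H'\in\mathcal H_\delta$ agree on a set $Y\in v_\delta$, then $H(e_\delta)=H'(e_\delta)$.

If one of them is constant, this holds because (iii) does not apply to $Y$. Otherwise let $H=H_j$ and $H'=H'_k$ come from two $\delta$-arrays. For $\xi\in Y$,
$$b_{H'_j(\xi)}\cap\delta=b_{H_j(\xi)}\cap\delta=b_{H'_k(\xi)}\cap\delta ,$$
so $H'_j=H'_k=H_j$ on $Y$. Since (iv) does not apply, $H'_j(e_\delta)=H'_k(e_\delta)$. Since (i) does not apply, $H_j(e_\delta)=f(H_j(\xi_1),\dots,H_j(\xi_n))$ for some $f\in\mathcal F$ and $\xi_i\in Y$. The same equation holds for $H'_j$, so $H_j(e_\delta)=H'_j(e_\delta)$. This proves $(*)$.

*Step C.* Let $c:\lambda\to2$ be generic over $V_0$ for finite partial functions. For active $\delta$, let $u_\delta$ be generated by $v_\delta$ and the sets
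$$X_H=\{\xi\in I_\delta:c(H(\xi))=c(H(e_\delta))\},\qquad H\in\mathcal H_\delta .$$
For other $\delta$ choose any triple satisfying 1.2(a),(b).

To see that $u_\delta$ is proper, take $Y\in v_\delta$, functions $H^1,\dots,H^n\in\mathcal H_\delta$, and a condition $p$ defined at every $H^i(e_\delta)$. By $(*)$, there is $\xi\in Y$ such that every equality among the values $H^i(\xi)$ and the elements of $\operatorname{dom}p$ remains true when $\xi$ is replaced by $e_\delta$. Then $p\cup\{(H^i(\xi),p(H^i(e_\delta))):1\le i\le n\}$ is a condition, and it forces $\xi\in\bigcap_iX_{H^i}$.

For 1.2(c), let $p$ force that $\dot Z$ and $\dot F_n$ are as there. Let $Z$ be the set of $\xi$ such that some $p_\xi\ge p$ forces $\xi\in\dot Z$. For $\xi\in Z$ and $n<\omega$, list a maximal antichain above $p_\xi$ as $\langle r_{\xi nk}:k<\omega\rangle$, with $r_{\xi nk}\Vdash\dot F_n(\xi)=\beta_{\xi nk}$. Form an array on $Z$ as follows.

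- The $H_j$ list the functions "the $i$-th element of $\operatorname{dom}r_{\xi nk}$" (with value $0$ if there is none).
- The $F_j$ list the functions $\xi\mapsto\beta_{\xi nk}$ and, for all finite binary strings $w$, the characteristic functions of "the values of $r_{\xi nk}$, read in order, form $w$".

This is a $\delta$-array for some active $\delta$. Put $e=e_\delta$ and suppose $p_e\subseteq c$. Given $n$, choose $k$ with $r_{enk}\subseteq c$. For $v_\delta$-most $\xi$, the condition $r_{\xi nk}$ has the same string as $r_{enk}$, and $\beta_{\xi nk}\ge\beta_{enk}$. Intersecting with finitely many sets $X_H$, we get $r_{\xi nk}\subseteq c$ for $u_\delta$-most $\xi$. So $p_e$ forces that $\delta$ is as required. $\square_{1.4}$

$$*\qquad*\qquad*$$

**1.5 Context.** Until 1.17, $V$ satisfies $2^{\aleph_0}=\lambda=\lambda^{<\lambda}$, and a guide is fixed.

We use two disjoint kinds of *coordinates*: the *ladder coordinates* $\delta\in S$ and the *columns* $\alpha<\lambda$. A *stem* at $\delta$ is a finite sequence from $I_\delta$. A stem at $\alpha$ is a member of $2^{<\omega}$.

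There are $2^{\aleph_0}$ coordinates, each with countably many stems. By the Hewitt–Marczewski–Pondiczery theorem there is a countable set $\Sigma$ of assignments of stems to all coordinates such that every finite assignment extends to a member of $\Sigma$. Fix $\Sigma$.

Let $\rho:\lambda\to\kappa$ be a function, to be specified later. Column $\alpha$ will be available from row $\rho(\alpha)$ on.

**1.6 Definition.** All clauses are by recursion on rank.

1) A *precondition* $p$ consists of a finite set $\operatorname{dom}p$ of coordinates, together with:

- for each column $\alpha\in\operatorname{dom}p$, a stem $s^p_\alpha$ and a finite set $\Pi^p_\alpha$ of promises;
- for each ladder coordinate $\delta\in\operatorname{dom}p$, a stem $t^p_\delta$ and a finite set $\Theta^p_\delta$ of $\delta$-threads.

A *promise* is a countable set of pairs $(r,m)$, with $r$ a precondition and $m<\omega$. We call $r$ a *witness* for $m$ in the promise. A *$\delta$-thread* is a sequence $\mathbf a=\langle\mathbf a_\xi:\xi\in Y_{\mathbf a}\cup\{e_\delta\}\rangle$ of preconditions, with $Y_{\mathbf a}\in u_\delta$. Its *limit* is $\mathbf a_*=\mathbf a_{e_\delta}$. There are $\lambda^{\aleph_0}=\lambda$ preconditions.

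2) A $\delta$-thread $\mathbf b$ *dominates* $\mathbf a$ if $Y_{\mathbf b}\subseteq Y_{\mathbf a}$ and $\mathbf a_\xi\le\mathbf b_\xi$ for all $\xi\in Y_{\mathbf b}$. We let $p\le q$ iff $\operatorname{dom}p\subseteq\operatorname{dom}q$ and:

- ($\alpha$) For each column $\alpha\in\operatorname{dom}p$, we have $s^p_\alpha\subseteq s^q_\alpha$ and $\Pi^p_\alpha\subseteq\Pi^q_\alpha$. If $A\in\Pi^p_\alpha$ and $m$ is a *new point*, that is, $m\ge|s^p_\alpha|$ and $s^q_\alpha(m)=1$, then $r\le q$ for some $(r,m)\in A$.
- ($\beta$) For each ladder coordinate $\delta\in\operatorname{dom}p$, we have $t^p_\delta\subseteq t^q_\delta$, and every $\mathbf a\in\Theta^p_\delta$ is dominated by a member of $\Theta^q_\delta$. If $\mathbf a\in\Theta^p_\delta$ and $\xi$ is a *new entry*, that is, $\xi=t^q_\delta(i)$ for some $i\ge|t^p_\delta|$, then $\xi\in Y_{\mathbf a}$ and $\mathbf a_\xi\le q$.

3) For $\sigma\in\Sigma$, a precondition is *$\sigma$-flat* if its stems agree with $\sigma$ and its threads are $\sigma$-flat. A thread is $\sigma$-flat if all its terms, including the limit, are. *Flat* means $\sigma$-flat for some $\sigma\in\Sigma$.

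4) The countable set $\operatorname{col}(p)$ consists of the columns in $\operatorname{dom}p$ and those in $\operatorname{col}(r)$ for terms $r$ of threads of $p$. For $\alpha\le\lambda$, we obtain $p{\restriction}\alpha$ by deleting the columns $\ge\alpha$ and applying ${\restriction}\alpha$ to every term of every thread.

Induction on the rank of the weakest precondition shows that $\le$ is reflexive and transitive. For transitivity in ($\beta$), an entry added in the second step is handled by the dominating thread.

If the stems of $p$ and $q$ agree on common coordinates, let $p\cup q$ be their coordinatewise union. It is a least upper bound of $p$ and $q$.

*Explanation.* The generic filter will give a set $y_\alpha\subseteq\omega$ at each column and a sequence $L_\delta:\omega\to I_\delta$ at each ladder coordinate. A promise is a name for a set which must contain all future points of $y_\alpha$. A thread demands that every future entry $\xi$ of $L_\delta$ bring $\mathbf a_\xi$ into the generic filter. As stems grow, a thread may become impossible to obey. Clause $(\dagger)$ below admits only threads which can always be brought up to date.

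**1.7 Definition.** A *matrix* consists of sets $N^\gamma_\alpha$ (for $\alpha<\lambda$ and $\rho(\alpha)\le\gamma<\kappa$), *rows* $P^\gamma$ (for $\gamma<\kappa$), and families $\mathcal T_\delta$ (for $\delta\in S$), satisfying the following.

(a) $P^\gamma$ is the set of preconditions $p$ such that:

- every ladder coordinate $\delta\in\operatorname{dom}p$ satisfies $\delta<\gamma$ and $\Theta^p_\delta\subseteq\mathcal T_\delta$;
- every column $\alpha\in\operatorname{dom}p$ satisfies $\rho(\alpha)\le\gamma$ and $\Pi^p_\alpha\subseteq N^\gamma_\alpha$;
- $\mathbf a_*\le p$ for every thread $\mathbf a$ of $p$.

For $\alpha\le\lambda$ put $P^\gamma_\alpha=\{p\in P^\gamma:\operatorname{col}(p)\subseteq\alpha\}$.

(b) $N^\gamma_\alpha$ is a set of countable subsets of $P^\gamma_\alpha\times\omega$, and it increases with $\gamma$.

(c) $\mathcal T_\delta$ is the largest family $\mathcal T$ of $\delta$-threads with terms in $P^\delta$ which is closed under all the restrictions ${\restriction}\alpha$ and satisfies:

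$(\dagger)$ if $\mathbf a\in\mathcal T$, $\sigma\in\Sigma$, and $\mathbf a_*$ has a $\sigma$-flat extension in $P^\delta$, then some $\sigma$-flat $\mathbf b\in\mathcal T$ dominates $\mathbf a$.

The largest such family exists, since these properties are preserved by unions. Put $P=\bigcup_\gamma P^\gamma$ and $P_\alpha=\bigcup_\gamma P^\gamma_\alpha$. Members of $P$ are *conditions*.

The forcing $P^\gamma_\alpha$ depends only on the earlier rows and on $N^\gamma_\beta$ for $\beta<\alpha$. So a matrix is built by choosing the sets $N^\gamma_\alpha$ in lexicographic order of $(\gamma,\alpha)$. A partial construction can be completed by adding no further promises, so the next claims apply during the construction too.

**1.8 Claim.** In any matrix:

1) If $p\in P^\gamma$, then $p{\restriction}\alpha\in P^\gamma_\alpha$ and $p{\restriction}\alpha\le p$. If also $p\le q$, then $p{\restriction}\alpha\le q{\restriction}\alpha$.

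2) For $p\in P$ and $\delta<\kappa$, obtain $p^{[\delta]}$ by deleting the ladder coordinates $\ge\delta$, the columns $\alpha$ with $\rho(\alpha)>\delta$, and, at each remaining column $\alpha$, the promises outside $N^\delta_\alpha$. Then $p^{[\delta]}\in P^\delta$ and $p^{[\delta]}\le p$. If $r\in P^\delta$ and $r\le p$, then $r\le p^{[\delta]}$.

3) Both operations preserve $\sigma$-flatness.

4) If each thread of a precondition $q$ is a thread of some condition $\le q$, then $q$ extends the limits of all its threads. In particular, $P^\gamma_\alpha$ is closed under finite unions with agreeing stems. So $P$ and all the $P^\gamma_\alpha$ are $\sigma$-centered.

*Proof.* The inequalities in 1) are proved by induction on the rank of $p$. The point is that a witness $r$ used at a column $\beta<\alpha$ has $r{\restriction}\alpha=r$. The last assertion of 2) is proved by induction on the rank of $r$, since all witnesses and thread terms occurring in $r$ belong to $P^\delta$. These inequalities show that $p{\restriction}\alpha$ and $p^{[\delta]}$ extend the limits of their threads, so they are conditions.

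Part 3) is immediate. Part 4) follows from transitivity, and the conditions whose stems agree with a given $\sigma\in\Sigma$ form a centered set. $\square_{1.8}$

**1.9 Claim.** Let $p\in P^\gamma_\alpha$.

1) If $\sigma\in\Sigma$ agrees with the stems of $p$, then $p$ has a $\sigma$-flat extension in $P^\gamma_\alpha$.

2) If $\delta\in S\cap\gamma$, then $p$ has extensions in $P^\gamma_\alpha$ with arbitrarily long stems at $\delta$.

*Proof.* 1) We use induction on $\gamma$. Let $\mathbf a$ be a thread of $p$ at $\delta<\gamma$. Then $\mathbf a_*\le p^{[\delta]}$, and by induction $p^{[\delta]}$ has a $\sigma$-flat extension in $P^\delta$. By $(\dagger)$, some $\sigma$-flat $\mathbf b\in\mathcal T_\delta$ dominates $\mathbf a$. Replace each thread of $p$ by such a $\mathbf b$, and take the union with all the limits $\mathbf b_*$. The result is a $\sigma$-flat member of $P^\gamma$ above $p$. Restrict it to $\alpha$.

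2) We may assume that $\delta\in\operatorname{dom}p$ and that $p$ is flat. Choose $\xi\in I_\delta$ lying in $Y_{\mathbf a}$ for all $\mathbf a\in\Theta^p_\delta$. Take the union of $p$ and these conditions $\mathbf a_\xi$, none of which has the coordinate $\delta$, and append $\xi$ to the stem at $\delta$. The result extends $p$ and each $\mathbf a_\xi$, so it is a condition by 1.8(4). Repeat. $\square_{1.9}$

**1.10 Claim.** Let $p\in P^\gamma$ be $\sigma$-flat, and let $p{\restriction}\alpha\le q\in P^\gamma_\alpha$. Then $p$ and $q$ have a common extension $r\in P^\gamma$ such that:

- (a) $r$ has the stems of $q$ on $\operatorname{dom}q$;
- (b) every other coordinate of $r$ is a column $\ge\alpha$, with stem given by $\sigma$;
- (c) $\operatorname{col}(r)\subseteq\operatorname{col}(p)\cup\operatorname{col}(q)$.

Consequently $P^\gamma_\alpha\lessdot P^\gamma_\beta$ and $P_\alpha\lessdot P_\beta$ for $\alpha\le\beta\le\lambda$.

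*Proof.* We use induction on the rank of $p$. Suppose $\mathbf a\in\Theta^p_\delta$ and $\xi$ is an entry of $t^q_\delta$ after $t^p_\delta$. Then $\xi\in Y_{\mathbf a}$ and $\mathbf a_\xi{\restriction}\alpha\le q$, and $\mathbf a_\xi$ is $\sigma$-flat. By induction there is $r_{\mathbf a,\xi}$ as required for $\mathbf a_\xi$ and $q$.

Form the union of $q$ and these finitely many $r_{\mathbf a,\xi}$; their stems agree. Add the threads of $p$, and add the columns $\ge\alpha$ of $p$ with their stems and promises. Call the result $r$. It extends $q$ and each $r_{\mathbf a,\xi}$.

We check that $p\le r$. At columns below $\alpha$ this follows from $p{\restriction}\alpha\le q\le r$. At the other columns there are no new points. At ladder coordinates the threads of $p$ are present, and $\mathbf a_\xi\le r_{\mathbf a,\xi}\le r$ for each new entry $\xi$. By 1.8(4), $r\in P^\gamma$, and (a)–(c) are clear.

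The last sentence follows from this, 1.8(1), and the density of flat conditions. $\square_{1.10}$

For a generic $G\subseteq P$, let $L_\delta=\bigcup_{p\in G}t^p_\delta$, and let $y_\alpha$ be the set of $m$ with $s^p_\alpha(m)=1$ for some $p\in G$.

**1.11 Claim.** For every matrix, $P$ forces that $\langle\operatorname{ran}L_\delta:\delta\in S\rangle$ is a $\clubsuit_S$-sequence.

*Proof.* The threads all of whose terms are the empty condition form a family as in 1.7(c). So they belong to $\mathcal T_\delta$, and any of them can be added to any condition. Together with 1.9(2), this shows that $L_\delta$ is an infinite sequence converging to $\delta$.

Let $p$ force that $\dot X\subseteq\kappa$ is unbounded, and let $C\subseteq\kappa$ be a club. By the c.c.c. it suffices to consider $C\in V$. For an unbounded set $Z$ of ordinals $\xi$ there is $p^0_\xi\ge p$ forcing $\xi\in\dot X$.

A condition has only countably many distinct restrictions, because its set of columns is countable. So we can enlarge $\{p^0_\xi\}$ to a set $\{p^n_\xi:n<\omega\}\subseteq P$ with this property: for all $k$, $\alpha$ and $\sigma$, if $p^k_\xi{\restriction}\alpha$ has a $\sigma$-flat extension in $P$, then some $p^n_\xi$ is one. Thin out $Z$ so that for $\xi<\xi'$ in $Z$, all the $p^n_\xi$ lie in $P^{\xi'}$ and $C$ meets $(\xi,\xi')$.

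For $n,k<\omega$ let
$$F_{nk}(\xi)=\{\alpha\le\lambda:p^k_\xi{\restriction}\alpha\le p^n_\xi\}.$$
This set is downward closed, so it is an ordinal. Apply 1.2(c) to the $F_{nk}$ and to the characteristic functions of the statements "$p^n_\xi$ is $\sigma$-flat". We obtain $\delta$; put $e=e_\delta$. Since $Z\cap\delta$ is cofinal in $\delta$, we have $\delta\in C$, and $p^n_\xi\in P^\delta$ for all $\xi\in Z\cap\delta$.

Let $\mathcal T$ consist of the threads
$$\langle p^k_\xi{\restriction}\alpha:\xi\in Y\cup\{e\}\rangle,\qquad k<\omega,\quad\alpha\le\lambda,\quad Y\in u_\delta,\quad Y\subseteq Z .$$
It is closed under restrictions. To check $(\dagger)$, suppose that $p^k_e{\restriction}\alpha$ has a $\sigma$-flat extension, and take one of the form $p^n_e$. For $u_\delta$-most $\xi$, the condition $p^n_\xi$ is $\sigma$-flat and $\alpha\in F_{nk}(e)\subseteq F_{nk}(\xi)$. So, on a smaller $Y$, the thread formed by the $p^n_\xi$ is $\sigma$-flat and dominates the given one. Hence $\mathcal T\subseteq\mathcal T_\delta$.

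Add to $p^0_e$ the coordinate $\delta$, with the empty stem and the thread $\langle p^0_\xi:\xi\in(Z\cap I_\delta)\cup\{e\}\rangle$. This is a condition above $p$, and it forces $\operatorname{ran}L_\delta\subseteq\dot X$. $\square_{1.11}$

$$*\qquad*\qquad*$$

So $\clubsuit_S$ holds whatever the promises are. The difficulty is to keep $y_\alpha$ infinite, since a single thread may impose infinitely many promises on it. We will arrange that each row is a complete suborder of the later ones.

Fix an unbounded, co-unbounded set of *Cohen columns* $\alpha$, with $\rho(\alpha)=0$ and $N^\gamma_\alpha=\emptyset$ for all $\gamma$. The others are *Mathias columns*. Using $\lambda^{<\lambda}=\lambda$, assign to each Mathias column a pair $(\rho(\alpha),\mathcal A_\alpha)$ so that every pair $(\gamma,\mathcal A)$, with $\gamma<\kappa$ and $\mathcal A$ a set of fewer than $\lambda$ promises, occurs unboundedly often.

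We regard a promise $A$ as a name, with value $A[G]=\{m:(r,m)\in A\text{ for some }r\in G\}$. For each Mathias column $\alpha$ and each $\gamma\ge\rho(\alpha)$ we will choose a $P^\gamma_\alpha$-name $U^\gamma_\alpha$ for a nonprincipal ultrafilter on $\omega$, and put
$$N^\gamma_\alpha=\{A\subseteq P^\gamma_\alpha\times\omega:A\text{ is countable and }\Vdash_{P^\gamma_\alpha}A\in U^\gamma_\alpha\}.$$
By the c.c.c., every member of the ultrafilter is the value of a member of $N^\gamma_\alpha$.

For $\gamma=\rho(\alpha)$ there is only one requirement. If all members of $\mathcal A_\alpha$ are subsets of $P^\gamma_\alpha\times\omega$, then $U^\gamma_\alpha$ is forced to contain their values whenever these form a centered family. For larger $\gamma$ we need the following notions.

**1.12 Definition.** 1) For an ultrafilter $U$, a family of finite subsets of $\omega$ is *$U$-positive* if every member of $U$ includes a member of the family.

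2) Fix $\delta\in S$ and $\alpha\le\lambda$, and let $t$ range over the stems at $\delta$. Write $[t,\Theta]$ for the precondition with domain $\{\delta\}$, stem $t$ and set of threads $\Theta$. Let $R^\delta_\alpha(t)$ be the set of members of $P^{\delta+1}_\alpha$ of the form $r\cup[t,\Theta]$ with $r\in P^\delta_\alpha$.

3) The pair $(\gamma,\alpha)$ is *good* if:

- (a) $P^\delta_\alpha\lessdot P^\gamma_\alpha$ for all $\delta<\gamma$;
- (b) in case $\gamma=\delta+1$ with $\delta\in S$: if $D_t$ is dense open in $R^\delta_\alpha(t)$ for each $t$, and $p\in P^\gamma_\alpha$ has the coordinate $\delta$, then $p$ is compatible with a member of $D_t$ for some $t\supseteq t^p_\delta$.

4) Suppose that $\delta\in S$, that $(\delta+1,\alpha)$ is good, and that $G\subseteq P^{\delta+1}_\alpha$ is generic. Put $G'=G\cap P^\delta_\alpha$. A finite set $\Theta\subseteq\mathcal T_\delta$ of threads with terms in $P^\delta_\alpha$ is *live* if all their limits are in $G'$. We say that $G$ *accepts* $(t,\Theta)$ if $[t,\Theta]\le q$ for some $q\in G$. In that case $t$ is an initial segment of $L_\delta$.

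5) Suppose in addition that $U^\delta_\alpha$ is defined. A *test* is a sequence $\langle\mathcal X_t\rangle_t\in V[G']$ such that each $\mathcal X_t$ is a set of pairs $(x,\Theta)$ with $\Theta$ live, whose first components form a $U^\delta_\alpha$-positive family. A set $B\subseteq\omega$ in $V[G]$ *passes* the test if for arbitrarily long $t$ there is $(x,\Theta)\in\mathcal X_t$ such that $x\subseteq B$ and $G$ accepts $(t,\Theta)$.

**1.13 Claim.** In the situation of 1.12(4), let $\langle\Theta_t\rangle_t\in V[G']$ be a sequence of live sets. Then $G$ accepts $(t,\Theta_t)$ for arbitrarily long $t$.

*Proof.* Take a $P^\delta_\alpha$-name for the sequence which every condition forces to consist of live sets. Let $D_t$ be the set of $r\cup[t,\Theta]\in R^\delta_\alpha(t)$ such that $r$ decides $\Theta_t$, and each thread in the decided value is dominated by a member of $\Theta$.

This set is open. It is also dense: extend $r$ to decide the value and to lie above the limits of its threads, and then add these threads to $\Theta$. By 1.9(2) and 1.12(3)(b), $G$ meets $D_t$ for arbitrarily long $t$. $\square_{1.13}$

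**1.14 Claim.** Let $\alpha$ be a Mathias column and $\gamma>\rho(\alpha)$. Assume that $(\gamma',\alpha)$ is good for all $\gamma'\le\gamma$, and that the earlier ultrafilters at $\alpha$ satisfy $(\oplus_1)$ below. Then $U^\gamma_\alpha$ can be chosen so that the following are forced.

- $(\oplus_1)$ For $\rho(\alpha)\le\delta<\gamma$, every $U^\delta_\alpha$-positive family in $V[G\cap P^\delta_\alpha]$ is $U^\gamma_\alpha$-positive.
- $(\oplus_2)$ If $\gamma=\delta+1$ with $\delta\in S$, then every member of $U^\gamma_\alpha$ passes every test.

Applied to families of singletons, $(\oplus_1)$ gives $U^\delta_\alpha\subseteq U^\gamma_\alpha$. So $U^\gamma_\alpha$ is nonprincipal and $N^\delta_\alpha\subseteq N^\gamma_\alpha$, as 1.7(b) requires.

*Proof.* Work in $V[G]$, for $G\subseteq P^\gamma_\alpha$ generic.

*Case 1: $\gamma=\delta+1$ with $\delta\in S$.* Suppose that $\omega=\bigcup_{j<k}B_j$, where $B_j$ fails the test $\langle\mathcal X^j_t\rangle_t$. Fix $t$. In $V[G']$, every $f:\omega\to k$ has a fiber in $U^\delta_\alpha$. Hence the clopen sets
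$$\{f:f\text{ is constantly }j\text{ on }x\},\qquad j<k,\quad(x,\Theta)\in\mathcal X^j_t,$$
cover $k^\omega$. In $V[G']$ choose a finite subcover for each $t$, and let $\Theta_t$ be the union of the sets $\Theta$ used in it. These finite subcovers remain covers in $V[G]$.

By 1.13, $G$ accepts $(t,\Theta_t)$ for arbitrarily long $t$. Apply the corresponding subcovers to a function $f$ with $m\in B_{f(m)}$ for all $m$. Some $j$ occurs for arbitrarily long $t$, so $B_j$ passes its test, a contradiction.

Thus the sets which fail some test generate a proper ideal. Let $U^\gamma_\alpha$ be an ultrafilter disjoint from this ideal. Then $(\oplus_2)$ holds. Tests in which every $\Theta$ is empty give $(\oplus_1)$ for $\delta$, and the assumption then gives it for the earlier rows.

*Case 2: otherwise.* Consider the sets $B$ for which there is a positive family, from some earlier row, with no member included in $B$. Finitely many such families lie in a single model $V[G\cap P^\delta_\alpha]$ with $\delta<\gamma$, and by assumption they are all $U^\delta_\alpha$-positive. The same compactness argument shows that finitely many such sets $B$ cannot cover $\omega$. Take an ultrafilter containing none of them. $\square_{1.14}$

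**1.15 Main Claim.** Let $\gamma<\kappa$ and $\alpha\le\lambda$. Suppose that all pairs lexicographically before $(\gamma,\alpha)$ are good, and that the ultrafilters at those pairs have been chosen as above. Then $(\gamma,\alpha)$ is good.

*Proof.* We may assume $\gamma>0$. By 1.8(2), incompatibility is preserved between rows. So for 1.12(3)(a) we need only preserve predense sets.

**Case 1: $\gamma=\delta+1$ with $\delta\in S$.**

It suffices to prove 1.12(3)(b). Indeed, given a dense open $D\subseteq P^\delta_\alpha$, apply (b) to $D_t=\{r\cup[t,\Theta]\in R^\delta_\alpha(t):r\in D\}$. This gives $P^\delta_\alpha\lessdot P^\gamma_\alpha$, and earlier rows follow by transitivity.

So let the sets $D_t$ and the condition $p$ be given. We may assume that $p$ is $\sigma$-flat. Put $t_0=t^p_\delta$ and $\Theta_0=\Theta^p_\delta$. Call $t\supseteq t_0$ *legal* if its entries after $t_0$ belong to $Y_{\mathbf a}$ for all $\mathbf a\in\Theta_0$. For legal $t$ define
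$$p_t=p^{[\delta]}\cup\bigcup\{\mathbf a_\xi:\mathbf a\in\Theta_0,\ \xi\text{ an entry of }t\text{ after }t_0\}.$$
This is a $\sigma$-flat member of $P^\delta_\alpha$, and $p_t\cup[t,\Theta_0]\in R^\delta_\alpha(t)$. Let $E_t$ be the set of flat members of $D_t$ above $p_t\cup[t,\Theta_0]$.

Flat conditions are dense in $R^\delta_\alpha(t)$: take a flat extension $d'$ with the same stem $t$ by 1.9(1), and pass to $(d')^{[\delta]}\cup[t,\Theta^{d'}_\delta]$. So $E_t$ is dense above $p_t\cup[t,\Theta_0]$.

Call a column $\beta\in\operatorname{dom}p$ *fresh* if $\rho(\beta)>\delta$ or $\Pi^p_\beta\not\subseteq N^\delta_\beta$. If there is no fresh column, then $p\in R^\delta_\alpha(t_0)$ and we are done. Otherwise let $\beta<\alpha$ be the largest fresh column, and put $s=s^p_\beta$. Note that $\beta$ is a Mathias column.

Let $G\subseteq P^\gamma_\beta$ be generic with $p{\restriction}\beta\in G$. Since $(\gamma,\beta)$ is good, $G'=G\cap P^\delta_\beta$ is generic. We use $G$ only to find suitable conditions of $V$. Call $t$ *relevant* if it is legal and $p_t{\restriction}\beta\in G'$.

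$(*)_1$ Every initial segment $t\supseteq t_0$ of $L_\delta$ is relevant.

Choose $q\in G$ above $p{\restriction}\beta$ with $t\subseteq t^q_\delta$. By 1.6(2)($\beta$), $t$ is legal and $q$ extends the restriction to $\beta$ of every term in the union defining $p_t$. So $p_t{\restriction}\beta\le q$.

$(*)_2$ If $t$ is relevant, there is $r\cup[t,\Theta]\in E_t$ with $r{\restriction}\beta\in G'$. If $\rho(\beta)\le\delta$ and $A\in N^\delta_\beta$ is given, we can also arrange that
$$x(r):=\{m\ge|s|:s^r_\beta(m)=1\}\subseteq A[G'].$$

Let $p'_t$ be $p_t$ with $A$ added at $\beta$, or $p_t$ itself if no $A$ is given. It is $\sigma$-flat, and $p'_t{\restriction}\beta=p_t{\restriction}\beta$. Given $q\ge p_t{\restriction}\beta$ in $P^\delta_\beta$, Claim 1.10 gives $r_0\in P^\delta_\alpha$ above $q$ and $p'_t$. Extend $r_0\cup[t,\Theta_0]$ to some $r\cup[t,\Theta]\in E_t$. Then $p'_t\le r$ and $q\le r{\restriction}\beta$. By genericity there is such an $r$ with $r{\restriction}\beta\in G'$. Each $m\in x(r)$ has a witness in $A$ which is below $r$, hence below $r{\restriction}\beta$, hence in $G'$. This proves $(*)_2$.

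For any $r\cup[t,\Theta]\in E_t$ with $r{\restriction}\beta\in G'$, the set $\Theta{\restriction}\beta$ of restricted threads is live, because $r$ extends the limits of the threads in $\Theta$. Put $B=\bigcap\{A[G]:A\in\Pi^p_\beta\}$, a member of $U^\gamma_\beta$. If $\rho(\beta)>\delta$, put $x(r)=\emptyset$.

$(*)_3$ There are a relevant $t$ and $d=r\cup[t,\Theta]\in E_t$ such that $r{\restriction}\beta\in G'$, $x(r)\subseteq B$, and $G$ accepts $(t,\Theta{\restriction}\beta)$.

Suppose first that $\rho(\beta)\le\delta$. For relevant $t$ let
$$\mathcal X_t=\{(x(r),\Theta{\restriction}\beta):r\cup[t,\Theta]\in E_t,\ r{\restriction}\beta\in G'\},$$
and for other $t$ let $\mathcal X_t=\{(\emptyset,\emptyset)\}$. This sequence is in $V[G']$, and it is a test by $(*)_2$. By $(\oplus_2)$, $B$ passes it. By $(*)_1$, every sufficiently long accepted $t$ is relevant, and $(*)_3$ follows.

If $\rho(\beta)>\delta$, choose in $V[G']$, for each relevant $t$, one condition $r\cup[t,\Theta]$ as in $(*)_2$. Apply 1.13 to the resulting sets $\Theta{\restriction}\beta$, using $\emptyset$ for other $t$. Together with $(*)_1$ this proves $(*)_3$.

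Fix $t$ and $d=r\cup[t,\Theta]$ as in $(*)_3$. Choose $q\in G$ above $p{\restriction}\beta$, above $r{\restriction}\beta$ and $[t,\Theta{\restriction}\beta]$, and above a witness for each $m\in x(r)$ in each $A\in\Pi^p_\beta$. Then $d{\restriction}\beta\le q$. As $d$ is flat, 1.10 gives $r_1\in P^\gamma_\alpha$ above $d$ and $q$.

If $\rho(\beta)\le\delta$, the stem of $r_1$ at $\beta$ is still $s^r_\beta$, by 1.10(b). If $\rho(\beta)>\delta$, then $\beta\notin\operatorname{dom}r_1$ by 1.10(c), and we add the column $\beta$ with stem $s$. In both cases add the promises $\Pi^p_\beta$ at $\beta$. This gives a condition $r_2\ge r_1$ in $P^\gamma_\alpha$. We verify $p\le r_2$ one coordinate at a time.

- At columns below $\beta$, use $p{\restriction}\beta\le q\le r_2$.
- At $\beta$, the new points are the members of $x(r)$, and $q$ extends the required witnesses.
- At columns above $\beta$ and at ladder coordinates below $\delta$, the data of $p$ are those of $p^{[\delta]}$. Use $p^{[\delta]}\le p_t\le r_2$.
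- At $\delta$, the entries of $t$ after $t_0$ satisfy 1.6(2)($\beta$) because $t$ is legal and $p_t\le r_2$. The later entries, and the domination of $\Theta_0$, are covered by $[t,\Theta_0]\le d\le r_2$.

So $p$ is compatible with $d\in D_t$.

**Case 2: otherwise.**

Let $p\in P^\gamma_\alpha$ be flat, let $\delta_0<\gamma$, and let $D_0\subseteq P^{\delta_0}_\alpha$ be predense. In this case there is $\delta\in[\delta_0,\gamma)$ strictly above all ladder coordinates of $p$. Since $(\delta,\alpha)$ is good, the set $E$ of flat $r\in P^\delta_\alpha$ extending both $p^{[\delta]}$ and a member of $D_0$ is dense above $p^{[\delta]}$.

Define fresh columns as before. If there are none, then $p=p^{[\delta]}$ and we are done. Otherwise define $\beta$, $s$, $G$, $G'$, $B$ and $x(r)$ as before. The proof of $(*)_2$, with $p^{[\delta]}$ in place of $p_t$, shows that
$$\{x(r):r\in E,\ r{\restriction}\beta\in G'\}$$
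is nonempty, and is $U^\delta_\beta$-positive if $\rho(\beta)\le\delta$. Using $(\oplus_1)$ in the latter situation, we get $r\in E$ with $r{\restriction}\beta\in G'$ and $x(r)\subseteq B$. Construct $q$, $r_1$ and $r_2$ as above, with $d=r$. The first three items of the verification show that $p\le r_2$. $\square_{1.15}$

Alternating 1.15 and 1.14, we complete the matrix so that all pairs are good. In particular $P^\gamma_\alpha\lessdot P^\gamma\lessdot P$ for all $\gamma$ and $\alpha$. Let $G\subseteq P$ be generic.

**1.16 Claim.** 1) For a Mathias column $\alpha$, the set $y_\alpha$ is infinite and is almost contained in every member of every $U^\gamma_\alpha$.

2) For a Cohen column $\alpha$, the set $y_\alpha$ is a Cohen real over $V[G\cap P_\alpha]$.

*Proof.* 1) Any $A\in N^\gamma_\alpha$ can be added to any condition, so $y_\alpha\subseteq^*A[G]$.

To see that $y_\alpha$ is infinite, put $\gamma=\rho(\alpha)$. It suffices to argue in the complete suborder $P^\gamma_{\alpha+1}$. Let $p$ belong to it, with $\alpha\in\operatorname{dom}p$. The terms of the threads of $p$ lie in rows below $\gamma$, so they do not involve $\alpha$. Thus $p$ is just $p{\restriction}\alpha$ together with the column $\alpha$.

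The finitely many promises at $\alpha$ are forced to have infinite intersection. So for some $m\ge|s^p_\alpha|$, an extension $q\in P^\gamma_\alpha$ of $p{\restriction}\alpha$ lies above a witness for $m$ in each of them. Attach to $q$ the column $\alpha$ of $p$, with its stem extended so that $m$ is the only new point. This is an extension of $p$ which adds a point to $y_\alpha$.

2) Let $\dot D$ be a $P_\alpha$-name for a dense subset of $2^{<\omega}$, and let $p$ be flat with $\alpha\in\operatorname{dom}p$. Find $q\ge p{\restriction}\alpha$ in $P_\alpha$ and $s'\supseteq s^p_\alpha$ with $q\Vdash s'\in\dot D$. By 1.10, $p$ and $q$ have a common extension whose stem at $\alpha$ is $s^p_\alpha$. There are no promises at $\alpha$, so this stem can be extended to $s'$. $\square_{1.16}$

**1.17 Conclusion.** The Main Theorem holds.

*Proof.* Force with $P$ over the model of 1.4. Since $P$ is $\sigma$-centered and has size $\lambda$, cofinalities are preserved and $2^{\aleph_0}=\lambda$. Clause (a) is 1.11.

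Any family of $\nu<\lambda$ subsets of $\omega$ in $V[G]$ has the form $\{A_i[G]:i<\nu\}$, where $\langle A_i:i<\nu\rangle\in V$ is a sequence of countable subsets of $P\times\omega$. There is one $\alpha<\lambda$ such that each $A_i$ is a subset of $P^\gamma_\alpha\times\omega$ for some $\gamma<\kappa$ depending on $i$.

For (b), take a Mathias column $\beta\ge\alpha$ with $\rho(\beta)=0$. For each $i$, some $U^\gamma_\beta$ contains $A_i[G]$ or its complement. By 1.16(1), no $A_i[G]$ splits $y_\beta$. Hence $\mathfrak s=\lambda$. Likewise, the codes of fewer than $\lambda$ Borel meager sets lie in some $V[G\cap P_\alpha]$, so 1.16(2) gives $\operatorname{cov}(\mathcal M)=\lambda$.

For (c), suppose that the family is centered, and let $\mathcal A^\gamma=\{A_i:A_i\subseteq P^\gamma_\alpha\times\omega\}$. These sets increase with $\gamma$, and every $A_i$ belongs to one of them. Choose a Mathias column $\beta\ge\alpha$ with $(\rho(\beta),\mathcal A_\beta)=(\gamma,\mathcal A^\gamma)$. Then $y_\beta$ is a pseudo-intersection of the values of the members of $\mathcal A^\gamma$.

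For (d), clause (c) gives $\mathfrak p\ge\kappa$, so it suffices to show $\mathfrak b\le\kappa$. Enumerate each $I_\delta$ in type $\omega$ in $V$, and let $h_\delta(n)$ be the index of $L_\delta(n)$. Any $f\in\omega^\omega$ lies in $V[G\cap P^\delta]$ for some $\delta\in S$. Let $\Theta_t$ consist of the single thread of empty conditions whose set $Y$ is the set of elements of $I_\delta$ of index greater than $f(|t|)$. By 1.13 with $\alpha=\lambda$, we have $h_\delta(n)>f(n)$ infinitely often. So $\{h_\delta:\delta\in S\}$ is unbounded. $\square_{1.17}$

$$*\qquad*\qquad*$$

Finally we show that even a very weak Martin axiom must fail at some cardinal. A *partial slalom* is a function $\varphi$ on an infinite subset of $\omega$ with $\varphi(m)\in[\omega]^{\le m+1}$. It *captures* $f\in\omega^\omega$ if $f(m)\in\varphi(m)$ for all but finitely many $m\in\operatorname{dom}\varphi$. The next observation is in the spirit of the lower bounds for the stick number in [Br].

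**1.18 Claim** (ZFC). Assume $\clubsuit_S$ and $\kappa\le2^{\aleph_0}$, and let $\nu=\min\{\mathfrak b,\kappa\}$. Then there is a sequence of $\nu$ functions no $\nu$ of which are captured by a single partial slalom.

*Proof.* If $\nu=\mathfrak b$, take a $\le^*$-increasing unbounded sequence of increasing functions. The increasing functions captured by one partial slalom form a bounded family, so this sequence works.

Suppose $\mathfrak b>\kappa$. Let $\langle C_\delta:\delta\in S\rangle$ witness $\clubsuit_S$, and take distinct $z_i\in2^\omega$ for $i<\kappa$. There is $g\in\omega^\omega$ such that for each $\delta$, and all large $m$, the set $\{z_i{\restriction}g(m):i\in C_\delta\}$ has more than $m+1$ elements. Let $f_i(m)$ code $z_i{\restriction}g(m)$. If $\varphi$ captures $\kappa$ of the $f_i$, then it captures $\kappa$ of them from the same point on. The set of their indices includes some $C_\delta$, which contradicts $|\varphi(m)|\le m+1$. $\square_{1.18}$

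**1.19 Remark.** 1) The weak axiom derived from clause (c) fails only at $\kappa$, and one failure is necessary. Indeed, $\clubsuit_S$ implies $\mathfrak p\le\kappa$, by Bell's theorem applied to the finite partial functions from $\kappa$ to $2$. Since $\mathfrak p=\mathfrak t$ [MS], there is a tower of regular length at most $\kappa$, and no cofinal part of it has a pseudo-intersection.

2) By 1.18, if $2^{\aleph_0}\ge\aleph_2$, then $\clubsuit_S$ for $\kappa=\aleph_2$ excludes the weak axiom for partial slaloms holding at both $\aleph_1$ and $\aleph_2$. That combination is what [Sh, 1.19 and 1.21] would give for the forcing in [Sh, 1.2(4)]. So those statements cannot hold in that generality.

3) Our models satisfy $\mathfrak h=\mathfrak b=\kappa$. We do not know whether $\clubsuit$ is consistent with $\mathfrak h>\aleph_2$.
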